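\documentclass[leqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\TB}{\mathrm{TB}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\numberwithin{equation}{section}

\title[A short proof for terminal blocks of primes]
{A short proof of the prime number theorem for terminal blocks
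in Pisot numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Verwee showed that, in the numeration system of a positive linear
recurrence whose characteristic polynomial is the minimal polynomial of a
Pisot unit $\varphi$, a prescribed word of terminal blocks with $m$ digits is
the ending of a proportion $\varphi^{-m}$ of the primes. Their proof relies on
Barge's pure-discreteness theorem and on the tiling theory of Rauzy fractals.
We prove the same theorem, under the same hypotheses, quoting only the
equidistribution theorems of Weyl and Vinogradov.

Since the expected frequencies add up to one, upper bounds suffice, and a
finite union of convex sets can replace the Rauzy fractal. The volume of this
union is controlled by a coincidence property of subdivided intervals, which
we obtain from the pigeonhole principle and Cramer's rule.
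\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The last digits of a prime in an integer base are governed by the prime number
theorem for arithmetic progressions. When the powers of the base are replaced
by the terms of a linear recurrence, an ending is in general no longer a
residue class. In Zeckendorf numeration it corresponds to an arc visited by
the golden rotation, and Vinogradov's theorem counts the primes that visit
this arc. For recurrences of higher order the arc becomes a fractal subset of
a torus, and the difficulty is to determine its size.

We work with the following systems, taken from Chang and Verwee~\cite{CV}.

\begin{definition}\label{def:system}
Let $L\geqslant2$, and let $h_1,\ldots,h_L$ be positive integers with $h_L=1$.
Denote by $\varphi$ the positive root of
\[
P_h(X)=X^L-h_1X^{L-1}-\cdots-h_L .
\]
The \emph{weights} are given by $H_1=1$ and
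$H_{k+1}=\sum_{i=1}^{\min(k,L)}h_iH_{k+1-i}$ for $k\geqslant1$. The
\emph{semi-proper blocks}, or simply \emph{blocks}, are the digit words
\[
b_{i,j}=(j,h_{i-1},\ldots,h_1)
\qquad(1\leqslant i\leqslant L,\ 0\leqslant j<h_i),
\]
where $b_{1,j}=(j)$. The number of digits in a word of blocks $B$ is denoted
by $\len(B)$.
\end{definition}

For each integer $n\geqslant0$ there is exactly one infinite sequence of
blocks, eventually equal to $(0)$, whose digits $a_1,a_2,\ldots$ satisfy
$n=\sum a_kH_k$. We reprove this in Lemma~\ref{lem:numeration}. The first $e$
blocks of that sequence form the \emph{terminal block word} $\TB_e(n)$.

\begin{example}
For $h=(2,3,1)$ the weights are $1,2,7,21,\ldots$, and the blocks are $(0)$,
$(1)$, $(0,2)$, $(1,2)$, $(2,2)$, $(0,3,2)$. From $13=2H_1+2H_2+H_3$ we read
$\TB_2(13)=(2,2)(1)$, a word with three digits. This expansion differs from
the greedy one, $13=3H_2+H_3$.
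\end{example}

Our aim is a new proof of the main result of Chang and Verwee
\cite[Theorems~1.5 and~1.6]{CV}. As usual, $p$ denotes a prime and $\pi(X)$
counts the primes up to $X$.

\begin{theorem}\label{thm:main}
Assume that $\varphi$ is a Pisot number with minimal polynomial $P_h$. For
every $e\geqslant1$ and every word $B$ of $e$ blocks,
\[
\#\{p\leqslant X:\TB_e(p)=B\}\sim\frac{\pi(X)}{\varphi^{\len(B)}}
\qquad(X\to+\infty).
\]
\end{theorem}

The Zeckendorf case is due to Davletyarova, Zhukova, and Shutov~\cite{DZS}.
Shutov~\cite{Shutov} treated greedy expansions for recurrences with
nonincreasing coefficients. The proof of the general case in~\cite{CV} starts
from Barge's theorem~\cite{Barge16} that certain substitution tiling flows
have pure discrete spectrum. It transfers this property to a symbolic system
and converts it into a lattice tiling by Rauzy fractals. It then shows that
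the fractal boundaries are null and compares the covolumes of two lattices.
The proof below needs none of these steps, and it uses no result of~\cite{CV}.

\subsection*{Strategy of the proof}

The numbers $\varphi^{-\len(B)}$ have sum $1$ for fixed $e$, so it is enough
to bound each frequency from above. We attach to each integer $n$ a point of
$\R^{L-1}$ congruent to $n\bv$ modulo $\Z^{L-1}$, where
$\bv=(\varphi^{-1},\ldots,\varphi^{1-L})$. If a set $U$ contains all these
points, then the points with ending $B$ lie in an affine image of $U$ of volume
$\varphi^{-\len(B)}\vol(U)$. By Vinogradov's theorem, it remains to find such
a set $U$, Jordan measurable and of volume at most $1+\varepsilon$.

We construct $U$ from a rule that dilates and subdivides intervals. The
essential point is Theorem~\ref{thm:coincidence}: two overlapping intervals
always produce a common piece. To prove it, we form integer combinations of
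intervals and call a combination negligible if repeated subdivision cancels it
outside a nowhere dense set. A maximality argument supplies some negligible
combinations. By Cramer's rule, these generate a nonzero multiple of every
combination without boundary, the multiplier being a polynomial in
translations. The multiplier is then removed by working from left to right.

Several ingredients are borrowed. The description of expansions by subdivision
is that of Dumont and Thomas~\cite{DT}, and the contracting coordinates go back
to Rauzy~\cite{Rauzy}. The estimate in Lemma~\ref{lem:decay} is Solomyak's
overlap argument~\cite{Solomyak}. Maximal families of tiles that never
coincide come from Barge and Diamond~\cite{BD} and Barge and
Kwapisz~\cite{BK}, and Barge~\cite{BargeFactors} combined such families with
cohomology. The module of Section~\ref{sec:coincidence} is the one underlying
Fox's free differential calculus~\cite{Fox}.

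Theorem~\ref{thm:coincidence} is the super coincidence condition of Ito and
Rao~\cite{IR}. For the present family it is known through Barge's theorem. For
arbitrary irreducible Pisot substitutions it is a form of the Pisot
substitution conjecture, and several AI-assisted proofs of that conjecture
have recently been announced, as reported in \cite[Remark~1.1]{BMNST}. We have
not seen those manuscripts and cannot say how far their methods overlap with
Section~\ref{sec:coincidence}. We make no use of them and claim no priority
over them.

Section~\ref{sec:tiles} introduces the subdivision rule and the coordinates.
Section~\ref{sec:windows} states the coincidence theorem and builds the set
$U$. Section~\ref{sec:primes} deduces Theorem~\ref{thm:main}, and
Section~\ref{sec:coincidence} proves the coincidence theorem.
Section~\ref{sec:outlook} comments on the scope of the argument.

\section{Numeration, tiles, and contracting coordinates}\label{sec:tiles}

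In this section we represent each integer first by an interval and then by a
point of $\R^{L-1}$. The hypotheses of Theorem~\ref{thm:main} are in force from
now on, and we put
\[
\cO:=\Z[\varphi],\qquad \omega:=\varphi^{-1},\qquad d:=L-1.
\]
The equation $P_h(\varphi)=0$ reads $\sum_ih_i\omega^i=1$.

\subsection{Tiles and expansions}

Define $\ell_1:=1$ and $\ell_{i+1}:=\varphi\ell_i-h_i$, so that
\begin{equation}\label{eq:lengths}
\ell_{i+1}=\varphi^i-h_1\varphi^{i-1}-\cdots-h_i
\qquad(1\leqslant i\leqslant L).
\end{equation}
Since $\ell_{L+1}=0$, downward induction shows that $\ell_1,\ldots,\ell_L$ are
positive. Since $\varphi$ has degree $L$, they form a $\Z$-basis of $\cO$.
Note also that $\omega=\ell_L\in\cO$.

A \emph{tile} of \emph{type} $i\in\{1,\ldots,L\}$ and \emph{origin} $x\in\cO$
is the interval $\tau=[x,x+\ell_i)$. We cut the dilated interval $\varphi\tau$,
from left to right, into $h_i$ tiles of type $1$ followed, if $i<L$, by one
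tile of type $i+1$. These are the \emph{children} of $\tau$. Each child has
origin $\varphi x+a$ for an integer $a\in[0,h_i]$, called its \emph{digit}.

Write $\sigma^n\tau$ for the set of descendants of $\tau$ in generation $n$,
and extend $\sigma$ to sets of tiles by taking unions. The tiles of
$\sigma^n\tau$ partition $\varphi^n\tau$, and
\begin{equation}\label{eq:translate}
\sigma^n(\tau+y)=\sigma^n\tau+\varphi^ny\qquad(y\in\cO).
\end{equation}
The tile $\tau_0:=[0,1)$ is its own first child. Hence the sets
$\sigma^n\tau_0$ increase to a partition $\cT$ of $[0,+\infty)$ with
$\sigma\cT=\cT$. Let $\Lambda$ be the set of origins of the tiles of type $1$
in $\cT$. It is infinite, as every tile has a child of type $1$.

For $x\in\cO$, let $\nu(x)$ be the coefficient of $\ell_1$ when $x$ is written
in the basis $\ell_1,\ldots,\ell_L$. For a sequence of blocks $W$ with digits
$a_1,a_2,\ldots$, only finitely many of them nonzero, put
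$[W]:=\sum a_k\varphi^{k-1}$.

\begin{lemma}\label{lem:numeration}
The map $W\mapsto[W]$ is a bijection from the infinite block sequences that
are eventually $(0)$ onto $\Lambda$. The map $\nu$ is a bijection from
$\Lambda$ onto $\N_0$, and $\nu([W])=\sum a_kH_k$.
\end{lemma}

\begin{proof}
Each tile of $\sigma^m\tau_0$ is reached from $\tau_0$ by a unique line of
descent. If the successive digits are $a_m,\ldots,a_1$, its origin is
$\sum a_k\varphi^{k-1}$. The possible digit strings between two consecutive
tiles of type $1$ in a line of descent are $h_1,\ldots,h_{i-1},j$ with $j<h_i$,
that is, the blocks read backwards. So block words with $m$ digits correspond
bijectively to the tiles of type $1$ in $\sigma^m\tau_0$. Appending $(0)$ to a
word does not change its tile, and the first assertion follows.

A point $x\in\Lambda$ is the total length of the tiles of $\cT$ to its left,
so $\nu(x)$ counts those of type $1$. This gives the second assertion.
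Finally, apply $\nu$ to \eqref{eq:lengths} for $i<L$ and to the identities
$\varphi^kP_h(\varphi)=0$. The numbers $\nu(\varphi^{k-1})$ then satisfy the
relations defining $H_k$, so they equal $H_k$.
\end{proof}

\subsection{Contracting coordinates}

Put $\bv:=(\omega,\omega^2,\ldots,\omega^d)$. For $x=\sum n_i\ell_i\in\cO$,
define
\[
x^*:=n_1\bv-(n_2,\ldots,n_L)\in\R^d.
\]
In particular $1^*=\bv$. For each $n\in\Z$, it is immediate that
\begin{equation}\label{eq:fibre}
x\mapsto x^*\ \text{ is a bijection from }\ \{x\in\cO:\nu(x)=n\}
\ \text{ onto }\ n\bv+\Z^d .
\end{equation}
With $\kappa:=\sum_i\omega^{i-1}\ell_i>0$, we also have
\begin{equation}\label{eq:size}
x=\kappa\,\nu(x)-(\ell_2,\ldots,\ell_L)\cdot x^*.
\end{equation}

Multiplication by $\varphi$ acts on coordinates by
$(n_1,\ldots,n_L)\mapsto(\sum h_in_i,n_1,\ldots,n_{L-1})$, a linear map with
characteristic polynomial $P_h$. Its eigenvector $(1,\bv)$, of eigenvalue
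$\varphi$, spans the kernel of the linear surjection $\R^L\to\R^d$ defining
$x^*$. Passing to the quotient, we obtain a linear map $K$ of $\R^d$ whose
eigenvalues are the other roots of $P_h$. As $|P_h(0)|=1$, it satisfies
\begin{equation}\label{eq:K}
(\varphi x)^*=Kx^*,\qquad |\det K|=\omega .
\end{equation}

Since $\varphi$ is a Pisot number, we can choose a norm on $\R^d$ for which
$\theta:=\|K\|<1$. Fix $\rho>\|\bv\|\max_ih_i/(1-\theta)$. Call a tile
\emph{central} if its origin $x$ satisfies $\|x^*\|\leqslant\rho$, and let
$\cC$ be the set of central tiles.

\begin{lemma}\label{lem:central}
\leavevmode
\begin{enumerate}
\item[(i)] One has $\sigma\cC\subset\cC$ and $\cT\subset\cC$. For every tile
$\tau$, one has $\sigma^n\tau\subset\cC$ for all large $n$.
\item[(ii)] There is a finite set $D$ containing the difference of the origins
of any two intersecting central tiles. An interval of length $X\geqslant1$
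meets $O(X)$ central tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the choice of $\rho$, the inequality
$\|(\varphi x+a)^*\|\leqslant\theta\|x^*\|+a\|\bv\|$, and $\tau_0\in\cC$. For
(ii), take
\[
D:=\{x\in\cO:|x|\leqslant\max_i\ell_i,\ \|x^*\|\leqslant2\rho\}.
\]
By \eqref{eq:size}, $\nu$ is bounded on $D$, so $D$ is finite by
\eqref{eq:fibre}. An interval of length $\max_i\ell_i$ contains at most $|D|$
origins of central tiles, which gives the last claim.
\end{proof}

\section{Windows of almost unit volume}\label{sec:windows}

By a \emph{window} we mean a finite union of compact convex subsets of $\R^d$.
The goal of this section is to enclose $\Lambda^*$ in a window of volume at
most $1+\varepsilon$. The volume will be computed by counting points.

\subsection{Equidistribution and coincidence}

For a window $U$, put $f_U(y):=\#\bigl(U\cap(y+\Z^d)\bigr)$. This function is
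Riemann integrable on $\R^d/\Z^d$, with integral $\vol(U)$.

Vinogradov's theorem~\cite{Vinogradov} states that
$\sum_{p\leqslant X}\exp(2\pi ip\alpha)=o(\pi(X))$ for every irrational
$\alpha$. The numbers $1,\omega,\ldots,\omega^d$ are linearly independent over
$\Q$, so $\mathbf m\cdot\bv$ is irrational for every nonzero
$\mathbf m\in\Z^d$. By Weyl's criterion \cite[Chapter~1]{KN}, both $(n\bv)$
and $(p\bv)$ are therefore equidistributed modulo $\Z^d$. Thus, for every
window $U$,
\begin{equation}\label{eq:equidistribution}
\lim_{N\to\infty}\frac1N\sum_{0\leqslant n<N}f_U(n\bv)
=\vol(U)
=\lim_{X\to\infty}\frac1{\pi(X)}\sum_{p\leqslant X}f_U(p\bv).
\end{equation}

The other ingredient is the following statement. Its proof, given in
Section~\ref{sec:coincidence}, relies only on Section~\ref{sec:tiles}.

\begin{theorem}\label{thm:coincidence}
If two tiles $\tau$ and $\tau'$ intersect, then $\sigma^n\tau$ and
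$\sigma^n\tau'$ have a tile in common for some $n$, and hence for all larger
$n$.
\end{theorem}

\subsection{Construction of the windows}

By Lemma~\ref{lem:central}, $\cT\subset\sigma^m\cC\subset\cC$ for all $m$. We
first show that $\sigma^m\cC$ can be made to exceed $\cT$ by very little. Let
$E_m(X)$ be the sum of the lengths of the tiles of $\sigma^m\cC\setminus\cT$
that meet $[0,X)$, and put
\[
\delta_m:=\limsup_{X\to\infty}E_m(X)/X .
\]

\begin{lemma}\label{lem:decay}
One has $\inf_m\delta_m=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:central}(ii), $\delta_0$ is finite, and there are finitely
many pairs of intersecting central tiles up to translation. By
\eqref{eq:translate}, one exponent $q\geqslant1$ therefore serves in
Theorem~\ref{thm:coincidence} for all these pairs. A central tile $\tau$
meeting $[0,+\infty)$ intersects a tile of $\cT$, so $\sigma^q\tau$ contains a
tile of $\cT$. That tile takes up at least the proportion
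$\eta:=\omega^q\min_i\ell_i/\max_i\ell_i$ of $\varphi^q\tau$.

Every tile of $\sigma^{m+q}\cC\setminus\cT$ meeting $[0,\varphi^qX)$ belongs
to $\sigma^q\tau$ for some $\tau\in\sigma^m\cC\setminus\cT$ meeting $[0,X)$.
Hence $E_{m+q}(\varphi^qX)\leqslant(1-\eta)\varphi^qE_m(X)$, and so
$\delta_{m+q}\leqslant(1-\eta)\delta_m$.
\end{proof}

\begin{proposition}\label{prop:window}
For every $\varepsilon>0$ there is a window $U\supset\Lambda^*$ with
$\vol(U)\leqslant1+\varepsilon$.
\end{proposition}

\begin{proof}
Choose $m$ with $\kappa\delta_m\leqslant\varepsilon$. Let $F$ be the finite
set of origins of the tiles of type $1$ in $\bigcup_i\sigma^m[0,\ell_i)$, and
put
\[
U:=F^*+K^m\{\xi\in\R^d:\|\xi\|\leqslant\rho\}.
\]
Let $x\in\cO$. By \eqref{eq:translate}, the tile $[x,x+1)$ belongs to
$\sigma^m\cC$ exactly when $x=w+\varphi^my$ with $w\in F$, $y\in\cO$, and
$\|y^*\|\leqslant\rho$. Since $\omega^m(x-w)$ always lies in $\cO$,
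\eqref{eq:K} turns this into
\[
[x,x+1)\in\sigma^m\cC\iff x^*\in U.
\]
In particular, $\Lambda^*\subset U$.

By \eqref{eq:fibre}, the sum $\sum_{0\leqslant n<N}f_U(n\bv)$ thus counts the
tiles $[x,x+1)\in\sigma^m\cC$ with $0\leqslant\nu(x)<N$. Exactly $N$ of them
belong to $\cT$, by Lemma~\ref{lem:numeration}. All of them are central, so
\eqref{eq:size} gives $-C\leqslant x<\kappa N+C$ with $C$ independent of $N$.
Consequently
\[
\sum_{0\leqslant n<N}f_U(n\bv)\leqslant N+E_m(\kappa N+C)+O(1).
\]
Dividing by $N$ and using \eqref{eq:equidistribution}, we get
$\vol(U)\leqslant1+\kappa\delta_m$.
\end{proof}

\section{Primes with prescribed terminal blocks}\label{sec:primes}

The windows give an upper bound for each frequency, and these bounds together
force equality.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon>0$, take $U$ as in Proposition~\ref{prop:window}, and
consider the window
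\[
V:=[B]^*+K^{\len(B)}U .
\]
Suppose that $\TB_e(n)=B$, so that the expansion of $n$ has the form $BW$. By
Lemma~\ref{lem:numeration}, we have $[W]\in\Lambda$, and the number
$x:=[B]+\varphi^{\len(B)}[W]$ satisfies $\nu(x)=n$. Thus $x^*$ lies in
$V\cap(n\bv+\Z^d)$, and $f_V(n\bv)\geqslant1$.

Let $\mu_B(X)$ be the proportion of the primes $p\leqslant X$ with
$\TB_e(p)=B$. By \eqref{eq:equidistribution} and \eqref{eq:K},
\[
\limsup_{X\to\infty}\mu_B(X)\leqslant\vol(V)
\leqslant(1+\varepsilon)\,\omega^{\len(B)} .
\]
As $\varepsilon$ is arbitrary, the upper limit is at most $\omega^{\len(B)}$.
Summing over the finitely many words $B'$ of $e$ blocks, we have
\[
\sum_{B'}\mu_{B'}(X)=1=\Bigl(\sum_ih_i\omega^i\Bigr)^e
=\sum_{B'}\omega^{\len(B')} .
\]
The upper bounds for the words $B'\neq B$ now give
$\liminf\mu_B(X)\geqslant\omega^{\len(B)}$.
\end{proof}

\section{Coincidence by linear algebra}\label{sec:coincidence}

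It remains to prove Theorem~\ref{thm:coincidence}. We first express
coincidence as cancellation in a module, then produce some elements that
cancel, and finally show that these elements suffice.

\subsection{Negligible chains}

Two tiles $\tau,\tau'$ containing a point $t$ are said to \emph{merge at $t$}
if, for some $n\geqslant0$, the sets $\sigma^n\tau$ and $\sigma^n\tau'$ have a
common tile containing $\varphi^nt$. The same then holds for all larger $n$, so
merging is an equivalence relation on the tiles containing $t$. By
\eqref{eq:translate}, it is preserved when $\tau$, $\tau'$, and $t$ are
translated by the same element of $\cO$. Tiles that merge at $t$ also merge at
every point of some interval $[t,t+\varepsilon)$.

Let $\cR$ be the ring of finite sums $\sum_{x\in\cO}k_xz^x$ with $k_x\in\Z$,
where $z^xz^y=z^{x+y}$. It is a ring of Laurent polynomials in $L$ variables,
hence an integral domain. A \emph{chain} is a finite formal integer
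combination of tiles. With $z^x$ acting as translation by $x$, the chains form
a free $\cR$-module with basis $[0,\ell_1),\ldots,[0,\ell_L)$. The
\emph{boundary} is the $\cR$-linear map given on tiles by
\[
\partial[x,y):=z^y-z^x .
\]
A \emph{row} from $x$ to $y$ is the sum of the tiles in a partition of
$[x,y)$. Its boundary is $z^y-z^x$.

A chain $c$ \emph{cancels at $t$} if its coefficients have sum zero on each
equivalence class of tiles containing $t$. Let $S(c)$ be the bounded set of
points at which $c$ does not cancel. We call $c$ \emph{negligible} if $S(c)$
is nowhere dense.

\begin{lemma}\label{lem:division}
The negligible chains form an $\cR$-submodule. If $Q\in\cR$ is nonzero and
$Qc$ is negligible, then $c$ is negligible.
\end{lemma}

\begin{proof}
We have $S(c+c')\subset S(c)\cup S(c')$, and $S(kz^xc)=S(c)+x$ for every
integer $k\neq0$. This proves the first assertion.

For the second, multiply $Q$ by a monomial so that $Q=k_0+\sum_jk_jz^{y_j}$
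with $k_0\neq0$ and all $y_j\geqslant\varepsilon$, for some $\varepsilon>0$.
From $k_0c=Qc-\sum_jk_jz^{y_j}c$ we obtain
\[
S(c)\subset S(Qc)\cup\bigcup_j\bigl(S(c)+y_j\bigr).
\]
So if $S(c)\cap(-\infty,s)$ is nowhere dense, then so is
$S(c)\cap(-\infty,s+\varepsilon)$. We start with $s$ to the left of the
bounded set $S(c)$ and conclude in finitely many steps.
\end{proof}

\subsection{Separated tuples}

Let $I$ be a nonempty open interval. A tuple of tiles, each containing $I$, is
\emph{separated on $I$} if no two of its entries merge at any point of $I$.
For $t\in I$ and large $n$, the descendants in generation $n$ that contain
$\varphi^nt$ are then distinct central tiles. By Lemma~\ref{lem:central}, a
separated tuple therefore has at most $L|D|$ entries. Let $r\geqslant1$ be the
largest size of a separated tuple, the maximum being taken over all intervals.

\begin{lemma}\label{lem:exchange}
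If $(\tau_1,\ldots,\tau_r)$ and $(\tau'_1,\ldots,\tau'_r)$ are both separated
on $I$, then $I\cap S(\sum\tau_j-\sum\tau'_j)$ is nowhere dense.
\end{lemma}

\begin{proof}
Let $I_0$ be any open subinterval of $I$. By the maximality of $r$, the tuple
$(\tau_1,\ldots,\tau_r,\tau'_1)$ is not separated on $I_0$. So $\tau'_1$ merges
with some $\tau_j$ at a point of $I_0$, and hence throughout an open interval
$I_1\subset I_0$. Repeat this with $\tau'_2$ and $I_1$, and so on. Throughout
$I_r$, each entry of the second tuple merges with an entry of the first.
Distinct entries have distinct partners, because the second tuple is
separated. The matching is thus a bijection, and the chain cancels on $I_r$.
\end{proof}

Next we find one separated tuple that recurs at $L$ independent distances.

\begin{lemma}\label{lem:returns}
There are $r$ rows, all covering an open interval $J$, with the following
properties. For $t\in J$, let $A(t)$ be the tuple whose $j$th entry is the
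tile of the $j$th row containing $t$.
\begin{enumerate}
\item[(i)] For every $t\in J$, no two entries of $A(t)$ merge at $t$.
\item[(ii)] There are $t_0\in J$ and positive $u_1,\ldots,u_L\in\cO$, linearly
independent over $\Q$, such that $t_0+u_i\in J$ and $A(t_0+u_i)=A(t_0)+u_i$ for
all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $k:=(L|D|)^r$. An affine hyperplane of the $L$-dimensional $\Q$-vector
space $\Q(\varphi)$ is a level set of $x\mapsto\Tr(\alpha x)$ for some
$\alpha\neq0$. Since $\Tr(\alpha\varphi^j)=\alpha\varphi^j+o(1)$, it contains
only finitely many of the powers $\varphi^j$ with $j\geqslant0$. Choosing
powers one at a time, each outside finitely many hyperplanes, we obtain a set
$G$ of $kL+1$ powers, any $L+1$ of which are affinely independent over $\Q$.
As $\sigma^j\tau_0$ ends at $\varphi^j$, all elements of $G$ are origins of
tiles of $\sigma^m\tau_0$ once $m$ is large.

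Take a tuple $(\tau_1,\ldots,\tau_r)$ separated on an interval $I$. For some
$n_0$, the interval $\varphi^{n_0}I$ contains a whole tile of
$\sigma^{n_0}\tau_1$. Passing to its first child, we may assume that this tile
is a translate of $\tau_0$. For every large $n$, the interval $J:=\varphi^nI$
then contains a translate $G'$ of $G$ consisting of origins of tiles of
$\sigma^n\tau_1$. Fix such an $n$ for which every $\sigma^n\tau_j$ is contained
in $\cC$, and take $\sigma^n\tau_1,\ldots,\sigma^n\tau_r$ as the rows.

If two entries of $A(t)$ merged at $t$, their ancestors would merge at
$\omega^nt\in I$. This proves (i). For $t\in G'$, the first entry of $A(t)$ has
origin $t$, so every entry of $A(t)-t$ has its origin in $D$. Thus $A(t)-t$
takes at most $k$ values on $G'$, and one value occurs at $L+1$ points
$t_0<\cdots<t_L$. Property (ii) holds with $u_i:=t_i-t_0$.
\end{proof}

\subsection{Chains without boundary}

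Two returns of a separated tuple can be concatenated in either order.
Comparing the two orders gives all the negligible chains that we need.

\begin{proposition}\label{prop:cycles}
Every chain $c$ with $\partial c=0$ is negligible.
\end{proposition}

\begin{proof}
We keep the notation of Lemma~\ref{lem:returns} and write $A:=A(t_0)$. In each
of the $r$ rows, take the tiles from the entry of $A$, included, to the entry
of $A+u_i$, excluded. Let $c_i$ be the sum of all these tiles. If
$x_1,\ldots,x_r$ are the origins of the entries of $A$, then $c_i$ is a sum of
$r$ rows, the $j$th going from $x_j$ to $x_j+u_i$. Hence
\begin{equation}\label{eq:boundary}
\partial c_i=(z^{u_i}-1)Z,\qquad Z:=z^{x_1}+\cdots+z^{x_r}\neq0 .
\end{equation}

\emph{Step 1: the chains $\gamma_i:=(z^{u_1}-1)c_i-(z^{u_i}-1)c_1$ are
negligible.} Let $a$ be the sum of the entries of $A$. Then $\gamma_i=w-w'$,
where
\[
w:=c_1+z^{u_1}c_i+z^{u_1+u_i}a,\qquad
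w':=c_i+z^{u_i}c_1+z^{u_1+u_i}a .
\]
Each of $w$ and $w'$ is a sum of $r$ rows whose first tiles form $A$ and whose
last tiles form $A+u_1+u_i$. No other tile of these rows contains a point
outside $J':=[t_0,t_0+u_1+u_i]$, so $S(\gamma_i)\subset J'$. For $t\in J'$, the
tiles of $w$ containing $t$ form the tuple
\[
A(t)\quad\text{if }t\leqslant t_0+u_1,
\qquad
A(t-u_1)+u_1\quad\text{if }t\geqslant t_0+u_1 .
\]
By Lemma~\ref{lem:returns}(i) and translation invariance, no two of them merge
at $t$. The same holds for $w'$, with $u_i$ in place of $u_1$. The endpoints of
the tiles of $w$ and $w'$ cut the interior of $J'$ into finitely many open
intervals. Over each of these, the tiles of $w$ and those of $w'$ form two
separated $r$-tuples. By Lemma~\ref{lem:exchange}, $S(\gamma_i)$ is nowhere
dense.

\emph{Step 2: the determinant $\Delta\in\cR$ of $c_1,\ldots,c_L$ in the basis
$[0,\ell_1),\ldots,[0,\ell_L)$ is nonzero.} The ring homomorphism $\cR\to\Z$
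sending every $z^x$ to $1$ maps $\Delta$ to $\det(N_{is})$, where $N_{is}$
counts the tiles of type $s$ in $c_i$. Adding up lengths gives
$\sum_sN_{is}\ell_s=ru_i$. Since the $u_i$ are linearly independent over $\Q$,
the integer matrix $(N_{is})$ is nonsingular.

\emph{Step 3: conclusion.} By Cramer's rule, $\Delta c=\sum_iQ_ic_i$ for some
$Q_i\in\cR$. Taking boundaries and cancelling $Z$ in \eqref{eq:boundary}, we
find $\sum_iQ_i(z^{u_i}-1)=0$. Therefore
\[
(z^{u_1}-1)\,\Delta\,c=\sum_iQ_i\gamma_i .
\]
The right-hand side is negligible by Step~1, and $(z^{u_1}-1)\Delta\neq0$ by
Step~2. Lemma~\ref{lem:division} shows that $c$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coincidence}]
Let $x$ and $x'$ be the origins of $\tau$ and $\tau'$. Write
$x-x'=\sum_i(m_i-m'_i)\ell_i$ with $m_i,m'_i\in\N_0$. For each $i$, place $m_i$
tiles of type $i$ to the left of $\tau$, and $m'_i$ tiles of type $i$ to the
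left of $\tau'$. This gives two rows with the same starting point. Extend them
to the right in the same way, so that they also end at the same point.

The difference of the two rows has boundary zero, so it is negligible by
Proposition~\ref{prop:cycles}. The half-open interval $\tau\cap\tau'$ has
nonempty interior, and so the difference cancels at some
$t\in\tau\cap\tau'$. The only tiles of the two rows that contain $t$ are $\tau$
and $\tau'$. Hence they merge at $t$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Outlook}\label{sec:outlook}

The primes enter only through the second equality in
\eqref{eq:equidistribution}. Section~\ref{sec:primes} therefore gives the
frequency $\varphi^{-\len(B)}$ along any sequence $(k_n)$ in $\N_0$ for which
$(k_n\bv)$ is equidistributed modulo $\Z^d$. This is the form in which
\cite{CV} treats polynomial values, primes in progressions, and Chebotarev
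classes.

The condition $h_L=1$ is used twice, to obtain $\omega\in\cO$ and
$|\det K|=\omega$. Section~\ref{sec:coincidence} needs neither fact. Its inputs
are the rational independence of the tile lengths, the finiteness in
Lemma~\ref{lem:central}, and a geometric progression of Pisot ratio among the
origins. For the irreducible non-unit systems proposed in
\cite[Section~9]{CV}, the part of the argument that has to change is thus the
counting of Sections~\ref{sec:windows} and~\ref{sec:primes}, where local
factors must appear.

\end{document}
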